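\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\greedy}{\mathsf{Greedy}}

\title{Characterizing Private Language Learning in the Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mehrotra, Velegkas, Yu and Zhou \cite{MVYZ} recently studied language learning in the limit by algorithms whose entire output stream is differentially private. They showed that every countable collection of languages can be privately generated. For private identification, they gave a necessary condition and a sufficient condition that do not match.

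We close this gap: a countable collection is identifiable with pure privacy if and only if every two of its languages have finite intersection. More generally, for every task on a countable collection, pure private learning in the limit is equivalent to non-private \emph{non-uniform} learning, and a noisy form of the greedy intersection algorithm of Charikar and Pabbaraju \cite{CP} solves every task that any private algorithm solves. We also characterize identification with approximate privacy for all $\delta>0$, through a robust form of Angluin's condition.

We then determine what privacy costs for generation. For every countable collection and every $\eps$, the supremum of the densities that an $(\eps,\delta)$-private generator can guarantee is exactly $1-e^{-\delta}$. Finally, no Turing machine generates the context-free languages with pure privacy, although one does so for every $\delta>0$.
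\end{abstract}

\section{Introduction}

Suppose that the strings of an unknown language arrive one at a time, each contributed by a different person. After every arrival, an algorithm publishes something: a guess at the language, or a new string that ought to belong to it. Its outputs should be correct from some point on, and the infinite record of everything it publishes should reveal little about any one contribution. What can such an algorithm learn?

Without privacy, the answer is well understood. Identification in the limit \cite{Gold} is governed by the tell-tale sets of Angluin \cite{Angluin}. Generation in the limit is possible for every countable collection, using only membership queries \cite{KM}. A generator can moreover cover a constant fraction of the target: the optimal density is $1/2$ for deterministic generators \cite{KW1,KW2} and $1-1/e$ for randomized ones \cite{Cai}.

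Mehrotra, Velegkas, Yu and Zhou \cite{MVYZ} added the requirement of pure differential privacy under continual release \cite{DMNS,DNPR}. They proved that generation remains possible for every countable collection. They also proved that identification is impossible if some language lies inside another up to finitely many strings, and possible if all pairwise intersections are finite. This leaves undecided even two languages in general position, such as the multiples of $2$ and the multiples of $3$. It is natural to expect that these can be told apart privately, since every enumeration of one contains infinitely many strings outside the other. Their generation theorem raises further questions, since it carries neither the density guarantees nor the membership-query implementation of the non-private theory.

We resolve these questions using an idea from a setting with no privacy in it. Charikar and Pabbaraju \cite{CP} showed that every countable collection can be generated \emph{non-uniformly}, that is, after a number of examples that does not depend on their order. Their algorithm intersects consistent languages greedily, skipping any that would make the intersection finite. It never waits for a particular string to arrive. We show that pure privacy \emph{forces} an algorithm to behave in this way.

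\subsection{Overview of Results}

Our first result is the analogue of Angluin's theorem under pure privacy.

\begin{theorem}[Private Identification]\label{thm:id}
Let $\eps>0$. A countable collection can be identified in the limit by an $\eps$-private learner if and only if every two distinct languages in it have finite intersection.
\end{theorem}

In particular, the multiples of $2$ and of $3$ cannot be told apart. Theorem~\ref{thm:id} is one case of a general characterization. A \emph{task} assigns to each language $L$ a set $V(L)$ of acceptable outputs. Identification, list identification and exhaustive generation are examples.

\begin{theorem}[Private Learning is Non-uniform Learning]\label{thm:main}
For a task $V$ on a countable collection $\C$, the following are equivalent.
\begin{enumerate}
\item[(a)] For some $\eps>0$, an $\eps$-private learner solves $V$ in the limit.
\item[(b)] For every $\eps>0$, an $\eps$-private learner solves $V$ in the limit.
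\item[(c)] A learner, not necessarily private, solves $V$ non-uniformly.
\item[(d)] Every nonempty finite $\F\subseteq\C$ with infinite intersection satisfies $\bigcap_{L\in\F}V(L)\neq\emptyset$.
\end{enumerate}
\end{theorem}

The main new tool is a padding lemma (Lemma~\ref{lem:pad}). Privacy allows one input to change the probability of an event by a factor $e^\eps$. We show that for a fixed event, this factor tends to $1$ as the input is placed later. An adversary can therefore slip infinitely many strings into a stream at almost no cost, so the promise that every string eventually appears is useless to a private learner.

Approximate privacy is more permissive, and it leads to a condition that lies strictly between that of Theorem~\ref{thm:id} and Angluin's.

\begin{theorem}[Identification with Approximate Privacy]\label{thm:approx}
Fix $\eps\ge0$. A countable collection has an $(\eps,\delta)$-private identification algorithm for every $\delta>0$ if and only if it satisfies the Robust Tell-tale Condition (Definition~\ref{def:robust}).
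\end{theorem}

We next turn to breadth. The density of a generator is the asymptotic fraction of the target that it outputs before those strings appear in the input. We find the exact tradeoff between density and privacy. It depends neither on $\eps$ nor on the collection.

\begin{theorem}[Privacy versus Density]\label{thm:density}
Let $\C$ be a nonempty countable collection, $\eps\ge0$ and $0<\delta\le1$. The supremum of the densities guaranteed by $(\eps,\delta)$-private generators for $\C$ is $1-e^{-\delta}$. No $\eps$-private generator guarantees positive density.
\end{theorem}

At $\delta=1$ privacy is vacuous, and the value is the $1-1/e$ of \cite{Cai}. For generators that output whole sets, we also determine the optimal breadth under pure privacy, language by language (Proposition~\ref{prop:sets}).

Finally, the private generator of \cite{MVYZ} tests whether intersections of languages are infinite. We show that undecidable tests of some kind cannot be avoided.

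\begin{theorem}[Computable Private Generation]\label{thm:cfl}
For no $\eps$ is there a probabilistic Turing machine that is $\eps$-private and generates in the limit from the infinite context-free languages over $\{0,1\}$. In contrast, for every $\delta>0$, every countable collection has a $(0,\delta)$-private generator that uses only membership queries.
\end{theorem}

Countability is needed in Theorem~\ref{thm:main}. Section~\ref{sec:uncountable} gives an uncountable collection that can be generated from one example but has no pure private generator. We do not characterize private generation for uncountable collections, or private identification at a single fixed $\delta>0$.

\subsection{Related Work}

\paragraph{Private language learning.}
The closest work is \cite{MVYZ}. The sufficiency half of Theorem~\ref{thm:id} is theirs. So is the idea of running greedy intersection on noisy counts, which they develop from \cite{CP,contam}; our algorithm in Section~\ref{sec:algo} is a variant of theirs. Their lower bound also makes infinitely many sparse substitutions, but it relies on group privacy and a finite set difference. The padding lemma needs no such assumption. Wang and Ye \cite{WY} characterize \emph{uniform} generation under approximate privacy, where a single output is computed from a sample of bounded size. Li, Han, Jiang and Gao \cite{LHJG} study privacy with i.i.d.\ data.

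\paragraph{Non-uniform generation and breadth.}
Non-uniform generation was defined by Raman, Li and Tewari \cite{RLT}, who proved independently of \cite{CP} that it is possible for countable collections. The tension between validity and breadth was formalized in \cite{KMV,CP}. Density, and generation from partial enumerations, are due to Kleinberg and Wei \cite{KW1,KW2}. Cai, Li, Shen, Wang and Zhang \cite{Cai} obtain density $1-1/e$ by running the Ranking algorithm of Karp, Vazirani and Vazirani \cite{KVV} inside blocks of strings. Theorem~\ref{thm:density} borrows this plan, as well as the random-order adversary. Their algorithm chooses its block in response to each input, so it is not private. Our additions are a private way to form, schedule and scan the blocks, and a cap on the probability with which any string can be output.

\paragraph{Computability.}
Charikar and Pabbaraju \cite{CP} rule out non-uniform generation with membership queries by building two languages whose intersection stays ahead of the generator. Arenas, Barcel\'o, Cofr\'e and Kozachinskiy \cite{ABCK} show that the sample complexity of uniform generation for context-free languages has no computable bound. Theorem~\ref{thm:cfl} combines the first of these ideas with computation histories \cite{Hartmanis}. Unlike those results, it asks for no bound on the time of convergence.

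\section{Preliminaries}

We identify strings with the positive integers $\N$, in order of length and then lexicographically, and write $[n]=\{1,\dots,n\}$. A \emph{language} is an infinite subset of $\N$. Except in Section~\ref{sec:uncountable}, $\C=\{L_1,L_2,\dots\}$ is countable, and the list may repeat languages.

\subsection{Learning in the Limit}

A \emph{stream in $K$} is an infinite sequence $x=(x_1,x_2,\dots)$ of distinct elements of $K$. It is an \emph{enumeration} of $K$ if it contains all of $K$. A \emph{prefix in $K$} is a finite sequence of distinct elements of $K$. We write $S_t=\{x_1,\dots,x_t\}$. Remark~\ref{rem:repeat} explains why repetitions are excluded.

A \emph{learner} is a randomized algorithm that reads $x_t$ in round $t$ and then outputs an element $z_t$ of a measurable space $Y$. The input is fixed before the learner tosses its coins. We write $P_x$ for the law of $(z_1,z_2,\dots)$ on input $x$. An event has \emph{horizon $n$} if it is determined by $z_1,\dots,z_n$, in which case its probability depends only on $x_1,\dots,x_n$. Computability is required only in Section~\ref{sec:cfl}.

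\begin{definition}[Tasks]
A \emph{task} assigns a measurable set $V(L)\subseteq Y$ to each $L\in\C$. With target $K$, round $t$ is a \emph{mistake} if $z_t\notin V(K)$. A learner solves the task \emph{in the limit} if, on every enumeration of every $K\in\C$, it almost surely makes finitely many mistakes. A deterministic learner solves it \emph{non-uniformly} if every $K\in\C$ has a number $t^*(K)$ such that no stream in $K$ causes a mistake after round $t^*(K)$.
\end{definition}

\emph{Identification} is the task $V(K)=\{i:L_i=K\}$. \emph{Set generation} is the task in which $V(K)$ consists of the infinite subsets of $K$.

\begin{definition}[Generation in the limit \cite{KM}]
A \emph{generator} is a learner that outputs strings, and round $t$ is a mistake if $z_t\notin K\setminus S_t$. It \emph{generates in the limit} if, on every enumeration of every $K\in\C$, it almost surely makes finitely many mistakes.
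\end{definition}

We will use a randomized form of the locking sequences of Blum and Blum \cite{BB}. It applies both to tasks and to generation.

\begin{lemma}[Locking]\label{lem:lock}
Suppose that a learner almost surely makes finitely many mistakes on every enumeration of $K$. For every $\eta>0$ there is a prefix $\sigma$ in $K$ such that, on every stream in $K$ extending $\sigma$, the probability of any mistake after round $|\sigma|$ is at most $\eta$.
\end{lemma}
\begin{proof}
Otherwise every prefix $\sigma$ in $K$ extends to a prefix $\tau$ in $K$ on which some round in $(|\sigma|,|\tau|]$ is a mistake with probability more than $\eta$. Alternate between making such an extension and appending the least missing element of $K$. This produces an enumeration of $K$. By the reverse Fatou lemma, it causes infinitely many mistakes with probability at least $\eta$.
\end{proof}

\subsection{Privacy under Continual Release}

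\begin{definition}[Privacy \cite{DMNS,DNPR,MVYZ}]
Two input sequences are \emph{neighbors} if they differ in exactly one position. A learner is \emph{$(\eps,\delta)$-private} if $P_x(E)\le e^\eps P_{x'}(E)+\delta$ for all neighbors $x,x'$ and all events $E$. It is \emph{$\eps$-private}, or \emph{pure} private, if this holds with $\delta=0$.
\end{definition}

Applying the definition repeatedly gives \emph{group privacy}. If $x$ and $y$ differ in at most $r$ positions, then
\begin{equation}\label{eq:group}
P_y(E)\le e^{r\eps}\bigl(P_x(E)+r\delta\bigr).
\end{equation}
For an event of horizon $n$, only differences among the first $n$ positions count.

\subsection{Greedy Intersections}

The following routine and its analysis are from \cite{CP}. Given a finite set $A$ of indices, $\greedy(A)$ starts from the empty family and goes through $i\in A$ in increasing order. It adds $L_i$ whenever the enlarged family has infinite intersection, and it returns the final family. The intersection of the empty family is $\N$. Let $m_i$ be the largest size of a finite intersection of languages among $L_1,\dots,L_i$, or $0$ if there is none.

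\begin{lemma}[\cite{CP}]\label{lem:greedy}
If $i\in A$ and more than $m_i$ strings lie in every $L_j$ with $j\in A\cap[i]$, then $L_i\in\greedy(A)$.
\end{lemma}
\begin{proof}
The intersection tested at index $i$ contains all these strings. It has more than $m_i$ elements, so it is infinite.
\end{proof}

\section{Characterization of Pure Private Learning}

In this section, we prove Theorems~\ref{thm:id} and~\ref{thm:main}. We begin with the padding lemma, then give the algorithm that matches it.

\subsection{Padding a Stream into an Enumeration}

\begin{lemma}[Late changes]\label{lem:late}
Fix an $\eps$-private learner, an input $u$, an event $D$ and $\gamma>0$. There is an $n$ such that $|P_u(D)-P_{u'}(D)|\le\gamma$ for every neighbor $u'$ that agrees with $u$ in the first $n$ positions.
\end{lemma}
\begin{proof}
The events of finite horizon form an algebra that generates all events. So there is an event $H$, of some horizon $n$, with $P_u(D\triangle H)\le\gamma/(1+e^\eps)$. Privacy gives $P_{u'}(D\triangle H)\le e^\eps\gamma/(1+e^\eps)$. Since $P_u(H)=P_{u'}(H)$, the claim follows from the triangle inequality.
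\end{proof}

\begin{lemma}[Padding]\label{lem:pad}
Fix an $\eps$-private learner, a stream $x$ in a language $K$, an event $E$, an infinite set $J$ of positions, and $\eta>0$. There is an enumeration $y$ of $K$ that agrees with $x$ outside $J$ and satisfies $P_y(E)\ge P_x(E)-\eta$.
\end{lemma}
\begin{proof}
We first replace $E$ by an event whose probability survives limits of inputs. By the Carath\'eodory extension theorem, the complement of $E$ is covered by countably many events of finite horizon, of total probability at most $1-P_x(E)+\eta/2$. Hence there are events $D_1\supseteq D_2\supseteq\cdots$ of finite horizon such that $D=\bigcap_nD_n$ satisfies $D\subseteq E$ and $P_x(D)\ge P_x(E)-\eta/2$.

Write $K=\{w_1,w_2,\dots\}$. Starting from $x^0=x$, we build streams $x^j$ in $K$ such that $x^j$ contains $w_1,\dots,w_j$. If $w_j$ occurs in $x^{j-1}$, set $x^j=x^{j-1}$. Otherwise, obtain $x^j$ by overwriting one position $q\in J$ with $w_j$. Choose $q$ larger than $j$ and larger than the positions of $w_1,\dots,w_{j-1}$. By Lemma~\ref{lem:late}, we can also take $q$ so large that
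\[
P_{x^j}(D)\ge P_{x^{j-1}}(D)-\eta2^{-j-1}.
\]
Thus $P_{x^j}(D)\ge P_x(E)-\eta$ for all $j$.

Position $t$ never changes after step $t$, so the streams $x^j$ converge to a stream $y$ in $K$. The string $w_j$ is never overwritten after step $j$, so $y$ enumerates $K$. For fixed $n$ and all large $j$, the streams $y$ and $x^j$ agree up to the horizon of $D_n$. Therefore
\[
P_y(D_n)=P_{x^j}(D_n)\ge P_{x^j}(D)\ge P_x(E)-\eta .
\]
Letting $n\to\infty$ gives $P_y(E)\ge P_y(D)\ge P_x(E)-\eta$.
\end{proof}

\begin{corollary}\label{cor:streams}
Suppose that an $\eps$-private learner solves a task in the limit, or generates in the limit. Then it almost surely makes finitely many mistakes on every stream in every $K\in\C$.
\end{corollary}
\begin{proof}
For a task, apply Lemma~\ref{lem:pad} to the event that $z_t\notin V(K)$ infinitely often.

For generation, suppose that a stream $x$ in $K$ causes infinitely many mistakes with positive probability. Then one of the following holds for infinitely many $t$ with positive probability: (i) $z_t\notin K$; (ii) $z_t=x_s$ for some odd $s\le t$; (iii) $z_t=x_s$ for some even $s\le t$. Apply Lemma~\ref{lem:pad} to this event, with $x$ held fixed in its definition. Take $J$ to be the even positions in cases (i) and (ii), and the odd positions in case (iii). On the resulting enumeration, the event has positive probability and still implies infinitely many mistakes.
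\end{proof}

\begin{remark}\label{rem:repeat}
If repetitions were unrestricted, the same padding would apply to a constant sequence $w,w,w,\dots$. A single common string would then make two languages indistinguishable. The positive results therefore need some restriction on repetitions. Excluding them only strengthens the negative results.
\end{remark}

\subsection{A Matching Algorithm}\label{sec:algo}

\paragraph{Algorithm.}
Split the input into consecutive batches, where batch $n$ has $n^3$ positions. At the end of batch $n$, for each $j\le n$, count the entries of the batch that lie outside $L_j$, and add independent Laplace noise of scale $n/\eps$. Let $A_n$ be the set of $j\le n$ whose noisy count is at most $n^2$. Publish $\F_n=\greedy(A_n)$.

\begin{lemma}\label{lem:algo}
The sequence $(\F_n)$ is $\eps$-private, and every $\F_n$ has infinite intersection. On every stream in $K\in\C$, almost surely $K\in\F_n$ for all large $n$.
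\end{lemma}
\begin{proof}
Changing one input affects a single batch $n$, and it changes that batch's count vector by at most $n$ in $\ell_1$ norm. This gives privacy, by the Laplace mechanism \cite{DMNS}. The intersection is infinite by the definition of $\greedy$.

Some noise term of batch $n$ exceeds $n^2$ in absolute value with probability at most $ne^{-\eps n}$. By Borel--Cantelli, this happens only finitely often. Let $K=L_i$, and consider a later batch $n\ge i$. Then $i\in A_n$, and each $L_j$ with $j\in A_n$ misses at most $2n^2$ strings of the batch. So at least $n^3-2in^2$ strings lie in every $L_j$ with $j\in A_n\cap[i]$. For large $n$ this exceeds $m_i$, and Lemma~\ref{lem:greedy} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Clearly (b) implies (a).

Suppose that (a) or (c) holds. Let $\F$ be finite with infinite intersection, and let $x$ be a stream in $\bigcap\F$. For each $L\in\F$, the outputs on $x$ eventually lie in $V(L)$, almost surely. Under (a) this is Corollary~\ref{cor:streams}, and under (c) it is the definition. As $\F$ is finite, some output lies in every $V(L)$. This proves (d).

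Suppose that (d) holds. For each nonempty finite $\F$ with infinite intersection, fix $v(\F)\in\bigcap_{L\in\F}V(L)$, and let $v(\emptyset)$ be arbitrary. Outputting $v(\F_n)$ throughout batch $n+1$ proves (b), by Lemma~\ref{lem:algo}. For (c), output $v(\greedy(\{j\le t:S_t\subseteq L_j\}))$ in round $t$. By Lemma~\ref{lem:greedy}, this is correct for $L_i$ once $t\ge\max(i,m_i+1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:id}]
For identification, the sets $V(L)$ of distinct languages are nonempty and disjoint. So (d) says exactly that no two distinct languages have infinite intersection.
\end{proof}

\begin{example}
Theorem~\ref{thm:main} settles other tasks from the literature in the same way.
\begin{itemize}
\item In \emph{$k$-list identification} \cite{CPT}, the output is a list of $k$ indices that must include one for the target. It is possible with pure privacy exactly when every $k+1$ distinct languages have finite intersection.
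\item In the relaxed form of \emph{exhaustive generation} \cite{CP}, $V(K)=\{Z:|Z\triangle K|<\infty\}$. It is possible with pure privacy exactly when every two languages have finite intersection or finite symmetric difference. In that case the output $\bigcup\F_n$ also eventually contains all of $K$, so the unrelaxed form has the same characterization.
\end{itemize}
\end{example}

\section{Identification with Approximate Privacy}

When $\delta>0$, a learner can react to an arbitrarily late string with small probability, and padding fails. Tell-tale sets become useful again, provided that they do not hinge on a few strings. Robustness of this kind is familiar from learning with inaccurate texts \cite{FJ}.

\begin{definition}[Robust Tell-tale Condition]\label{def:robust}
For every $L\in\C$ and every $k\ge1$, there is a finite $T\subseteq L$ such that every $L'\in\C$ other than $L$ satisfies $|T\setminus L'|\ge k$ or $|L'\setminus L|\ge k$.
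\end{definition}

The case $k=1$ is Angluin's condition. The following two propositions prove Theorem~\ref{thm:approx}.

\begin{proposition}[Necessity]
Fix $\eps\ge0$. If $\C$ has an $(\eps,\delta)$-private identification algorithm for every $\delta>0$, then it satisfies the Robust Tell-tale Condition.
\end{proposition}
\begin{proof}
Given $L$ and $k$, choose $\delta$ with $e^{2k\eps}(2k+1)\delta\le1/2$, and take a learner for this $\delta$. Let $\sigma$ be given by Lemma~\ref{lem:lock} for $L$ with $\eta=\delta$, and let $T$ be its set of entries. Suppose that some $L'\ne L$ in $\C$ has $|T\setminus L'|<k$ and $|L'\setminus L|<k$.

Let $y$ be an enumeration of $L'$ that agrees with $\sigma$ at every position where $\sigma$ has an element of $L'$. Fix $t\ge|\sigma|$. In $y_1,\dots,y_t$, restore the entries of $\sigma$, and replace the remaining entries outside $L$ by unused elements of $L$. This changes fewer than $2k$ positions and gives a prefix in $L$ that extends $\sigma$. By \eqref{eq:group},
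\[
P_y(L_{z_t}\ne L)\le e^{2k\eps}(\delta+2k\delta)\le1/2.
\]
But the learner identifies $L'$ on $y$, so the left side tends to $1$.
\end{proof}

\begin{proposition}[Sufficiency]
If $\C$ satisfies the Robust Tell-tale Condition, then for every $\delta>0$ it has a $(0,\delta)$-private identification algorithm.
\end{proposition}
\begin{proof}
An \emph{alarm} has parameters $W\subseteq\N$, $a\ge0$ and $k\ge1$. It draws $j$ uniformly from $\{a+1,\dots,a+k\}$, and rings in the $j$th round whose input lies in $W$. If there is no such round, its ringing time is $\infty$. Changing one input adds or removes at most one round with input in $W$. This changes at most one member of the multiset of $k$ possible ringing times. So the law of the ringing time changes by at most $1/k$ in total variation.

Let $k_i=\lceil2^{i+1}/\delta\rceil$, and let $T_i$ be given by Definition~\ref{def:robust} for $L_i$ and $k_i$. Enlarge $T_i$ within $L_i$ so that $|T_i|\ge k_i$. For each $i$, run two independent alarms with $k=k_i$. The \emph{entry alarm} has $W=T_i$ and $a=|T_i|-k_i$. The \emph{exit alarm} has $W=\N\setminus L_i$ and $a=0$. In round $t$, output the least $i\le t$ whose entry alarm has rung and whose exit alarm has not, or $1$ if there is none. The output stream is a function of the ringing times, so its law changes by at most $\sum_i2/k_i\le\delta$.

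On an enumeration of $K$, call $i$ \emph{stable} if its entry alarm rings and its exit alarm never does. Every index of $K$ is stable. If $i$ is stable, then $|T_i\setminus K|<k_i$ and $|K\setminus L_i|<k_i$, so $L_i=K$. The output converges to the least stable index.
\end{proof}

\begin{example}
The collection $\{\N,\N\setminus\{1\}\}$ satisfies Angluin's condition but not the robust one. The collection $\{\N,2\N\}$ satisfies the robust condition but not that of Theorem~\ref{thm:id}. The three notions of identification are therefore distinct.
\end{example}

\section{Results on Breadth}

Following \cite{KW1}, the \emph{lower density} of a set $Z$ in a language $K$ is
\[
d(Z,K)=\liminf_{N\to\infty}\frac{|Z\cap K\cap[N]|}{|K\cap[N]|}.
\]
We first treat set generation, where greedy intersection is optimal. We then prove the two halves of Theorem~\ref{thm:density}.

\subsection{Set Generation}

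Let $\rho(K)$ be the infimum of $d(\bigcap\F,K)$ over finite $\F\subseteq\C$ that contain $K$ and have infinite intersection.

\begin{proposition}\label{prop:sets}
For every $\eps>0$, some $\eps$-private set generator almost surely satisfies $d(z_t,K)\ge\rho(K)$ for all large $t$, on every enumeration of every $K\in\C$. Conversely, fix an $\eps$-private set generator for $\C$, a language $K\in\C$ and $\eta>0$. On some enumeration of $K$, with probability at least $1-\eta$, we have $d(z_t,K)\le\rho(K)+\eta$ for all large $t$.
\end{proposition}
\begin{proof}
For the first part, output $\bigcap\F_n$ throughout batch $n+1$ and use Lemma~\ref{lem:algo}. For the second, choose $\F\ni K$ with infinite intersection $I$ and $d(I,K)\le\rho(K)+\eta$. On a stream in $I$, Corollary~\ref{cor:streams} shows that almost surely $z_t\subseteq I$ for all large $t$. Apply Lemma~\ref{lem:pad} to this event and the language $K$.
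\end{proof}

For instance, if $\C$ consists of $\N$ and the perfect squares, then every pure private set generator can be trapped inside the squares forever while all of $\N$ is enumerated.

\subsection{Upper Bound on Density}

For a generator of strings, let $O=\{z_t:t\ge1,\ z_t\notin S_t\}$ be the set of strings that it outputs before they appear in the input. It \emph{guarantees density $\alpha$} if it generates in the limit and, on every enumeration of every $K\in\C$, almost surely $d(O,K)\ge\alpha$.

\begin{proposition}\label{prop:upper}
Let $\eps,\delta\ge0$. If an $(\eps,\delta)$-private generator guarantees density $\alpha$ on a nonempty collection, then $\alpha\le1-e^{-\delta}$.
\end{proposition}
\begin{proof}
Fix $K\in\C$ and $\eta>0$. Let $\sigma$ be given by Lemma~\ref{lem:lock}, and put $s=|\sigma|$ and $\delta'=\delta+e^\eps\eta$. We claim that for every stream $x$ in $K$ extending $\sigma$, and every $q>s$,
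\begin{equation}\label{eq:cap}
P_x(z_t=x_q\text{ for some }s<t<q)\le\delta'.
\end{equation}
This is vacuous for $q=s+1$. Otherwise, replace $x_{s+1}$ by $x_q$ in $x_1,\dots,x_{q-1}$. The result is a prefix in $K$ extending $\sigma$, on which the event in \eqref{eq:cap} implies a mistake after round $s$. There it has probability at most $\eta$, and privacy gives \eqref{eq:cap}.

Let $K[n]$ denote the $n$ smallest elements of $K$. Suppose that we have built a prefix extending $\sigma$ whose entries are exactly $K[n_0]$. For $n=n_0+m$, append the elements of $K[n]\setminus K[n_0]$ in a uniformly random order $u_1,\dots,u_m$. The first $n_0$ rounds contribute at most $n_0$ strings to $O$. For $1\le b<a$, given the inputs and outputs through round $n_0+b$, the string $u_a$ is uniform among $m-b$ possibilities. Together with \eqref{eq:cap}, this shows that $u_a$ is output in rounds $n_0+1,\dots,n_0+a-1$ with probability at most
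\[
\min\Bigl\{\delta',\ \sum_{b=1}^{a-1}\frac1{m-b}\Bigr\}\le\min\Bigl\{\delta',\ \ln\frac{m}{m-a}\Bigr\},
\]
where the logarithm is $\infty$ for $a=m$. As $m\to\infty$, the average of the right side over $a\in[m]$ tends to
\[
\int_0^1\min\Bigl\{\delta',\ln\frac1{1-v}\Bigr\}\,dv=1-e^{-\delta'}.
\]
So for large $m$, some fixed order gives $\mathbb{E}|O\cap K[n]|\le(1-e^{-\delta'}+\eta)n$. Later inputs do not affect $O\cap K[n]$.

Repeating this step builds an enumeration of $K$ on which the bound holds for infinitely many $n$. By Fatou's lemma, $\alpha\le\mathbb{E}\,d(O,K)\le1-e^{-\delta'}+\eta$. Now let $\eta\to0$.
\end{proof}

\subsection{A Private Generator of Optimal Density}

The generator has two parameters, an integer $\ell\ge2$ and a probability $p\in(0,1)$. It reads one random input out of every $\ell$ to decide where to work. It uses the other inputs only to avoid strings that have already appeared.

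\paragraph{Blocks.}
Choose $0=N_0<N_1<\cdots$ such that $|L_i\cap[N_j]|\ge8^j$ whenever $i\le j$. The strings in $(N_j,N_{j+1}]$ have \emph{level} $j$. Split them into at most $2^j$ \emph{cells}, according to membership in $L_1,\dots,L_j$. Cut each cell, in increasing order, into \emph{blocks} of sizes $2^j+1,2^j+2,\dots$, until too few strings remain for the next block. These leftover strings belong to no block. None of this depends on the input.

\begin{lemma}\label{lem:blocks}
We have $\sum_B|B|^{-3}<\infty$, where the sum is over all blocks. For $K=L_i$, every block of level at least $i$ is contained in $K$ or disjoint from it. The blocks contained in $K\cap[N]$ cover all but $o(|K\cap[N]|)$ of its elements.
\end{lemma}
\begin{proof}
Level $j$ contributes at most $2^j\sum_{n\ge1}(2^j+n)^{-3}\le2^{-j}$ to the sum. The second claim holds for cells, and hence for blocks.

For the third, let $N$ have level $j\ge i$, and put $k=|K\cap[N]|\ge8^j$. Consider a cell contained in $K$, of level between $i$ and $j$, with $n$ blocks inside $[N]$. Then $n\le\sqrt{2k}$, and these blocks leave at most $2^j+n$ of the cell's elements in $[N]$ uncovered. There are fewer than $2^{j+1}$ such cells. So at most $N_i+2^{j+1}(2^j+\sqrt{2k})=O(k^{5/6})$ elements are uncovered.
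\end{proof}

\paragraph{Algorithm.}
Give every string $u$ an independent uniform rank $\theta_u\in(0,1]$, and an independent coin that is heads with probability $p$. A \emph{scan} of a block in round $t$ examines its strings in increasing order of rank, resuming where the previous scan of that block stopped. It returns the first string whose coin is heads and which is not in $S_t$. If it reaches the end of the block, it returns nothing. Each string is thus examined at most once.

Split the rounds into \emph{frames} of length $\ell$. Select one position in each frame, uniformly and independently, and let $r_f$ be the input at the selected position of frame $f$. Put $I_0=\N$, and
\[
I_f=\bigcap\greedy\bigl(\{j\le f:r_1,\dots,r_f\in L_j\}\bigr).
\]
In each round $t$ of frame $f+1$, do the following.
\begin{enumerate}
\item If $f\ge1$ and $r_f$ lies in a block, scan that block. If the scan returns a string that has not been output before, output it.
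\item In all other cases, output a uniform choice among the $t^3$ smallest elements of $I_f$ that have not been output before.
\end{enumerate}
The outputs are distinct, as \cite{Cai} requires. Every string returned by a scan belongs to $O$: it is unseen in the current round, and it is output either in that round or earlier.

\begin{proposition}\label{prop:lower}
This generator is $(0,p+1/\ell)$-private and guarantees density $1-e^{-p}$.
\end{proposition}
\begin{proof}
\emph{Privacy.} Let $x$ and $x'$ differ at position $q$. Consider a modified algorithm whose scans reject both $x_q$ and $x'_q$ from round $q$ on. Conditioned on position $q$ not being selected, it has the same output law $Q$ on $x$ and on $x'$.

On input $x$, the true algorithm departs from the modified one only if it examines $x'_q$ in some round $t\ge q$ and the coin is heads. Each coin is consulted at most once. We may therefore use a separate coin, independent of everything else, for this one examination. If that coin is tails and $q$ is not selected, the output has law $Q$. Hence
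\[
P_x(E)\ge(1-p)(1-1/\ell)\,Q(E)\quad\text{for every event }E,
\]
and symmetrically for $x'$. So $P_x$ and $P_{x'}$ are within total variation distance $1-(1-p)(1-1/\ell)\le p+1/\ell$.

\medskip
\emph{Validity.} Fix an enumeration of $K=L_i$. The $r_f$ are distinct elements of $K$, so all but finitely many have level at least $i$. By Lemma~\ref{lem:blocks}, Step 1 eventually outputs only elements of $K\setminus S_t$. By Lemma~\ref{lem:greedy}, $I_f\subseteq K$ for large $f$. Step 2 outputs an element of $S_t$ with probability at most $t^{-2}$, so almost surely it does so only finitely often.

\medskip
\emph{Density.} Fix a block $B\subseteq K$ of size $m$, and let $u_1,\dots,u_m$ be its elements in order of arrival. Put $\Delta=2\ell+\lceil m^{3/4}\rceil$ and $R=\lceil m^{1/8}\rceil$. Call $B$ \emph{good} if the following hold.
\begin{enumerate}
\item[(G1)] For every $a\in[m]$, at least $a-\Delta$ scans of $B$ take place before $u_a$ arrives.
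\item[(G2)] For every $0\le a<m$ and $h\in[R]$, at least $\frac pR(m-a)-m^{3/4}$ of the strings $u_{a+1},\dots,u_m$ have heads and have rank in $(\frac{h-1}R,\frac hR]$.
\end{enumerate}
By Hoeffding's inequality, (G2) fails with probability at most $mRe^{-2\sqrt m}$.

For (G1), let $c_f$ be the number of elements of $B$ that arrive in frame $f$, and let $X_f=\ell\cdot\mathbf 1[r_f\in B]$. The $X_f$ are independent with means $c_f$, and at most $m$ of the $c_f$ are nonzero. By Hoeffding's inequality, except with probability $me^{-2\sqrt m/\ell^2}$, we have $\sum_{f\le g}X_f\ge\sum_{f\le g}c_f-m^{3/4}$ for every $g$. If $u_a$ arrives in frame $g$, then at least $\sum_{f\le g-2}X_f$ scans of $B$ precede it, and $\sum_{f\le g-2}c_f\ge a-2\ell$. This gives (G1).

So $B$ fails to be good with probability $O_\ell(m^{-3})$. By Lemma~\ref{lem:blocks} and Borel--Cantelli, almost surely all but finitely many blocks in $K$ are good.

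Now let $B$ be good. Let $w_h$ be the number of strings of rank at most $h/R$ that scans of $B$ ever return, and put $g_h=m-\Delta-w_h$. We claim that for $h\in[R]$,
\begin{equation}\label{eq:rec}
w_h-w_{h-1}\ge\frac pR\,g_h-m^{3/4}.
\end{equation}
This is trivial if $g_h\le0$. Otherwise, let $a=w_h+\Delta<m$. By (G1), at least $w_h+1$ scans take place before $u_{a+1}$ arrives. These scans examine every string of rank at most $h/R$, since otherwise they would return $w_h+1$ such strings. During them, none of $u_{a+1},\dots,u_m$ has been seen. So every string counted in (G2) is returned, and \eqref{eq:rec} follows from $m-a=g_h$.

Rearranging \eqref{eq:rec} gives $g_h\le(g_{h-1}+m^{3/4})/(1+p/R)$. Since $g_0\le m$, we obtain $g_R\le m(1+p/R)^{-R}+Rm^{3/4}$. Therefore
\[
|O\cap B|\ge w_R=m-\Delta-g_R\ge(1-e^{-p}-o(1))\,m\qquad\text{as }m\to\infty.
\]
There are only finitely many blocks of each size. Summing over the blocks inside $K\cap[N]$ and using Lemma~\ref{lem:blocks} gives $d(O,K)\ge1-e^{-p}$.
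\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:density}]
The upper bounds are Proposition~\ref{prop:upper}. For the lower bound, take $p=\delta-1/\ell$ in Proposition~\ref{prop:lower} and let $\ell\to\infty$.
\end{proof}

\section{Lower Bound for Computable Private Generation}\label{sec:cfl}

By Corollary~\ref{cor:streams}, a pure private generator that is fed strings from $L\cap L'$ must eventually produce new strings in $L\cap L'$. We construct two context-free languages for which a given machine cannot do this.

We use the following classical fact \cite{Hartmanis,HU}. For every deterministic Turing machine $M$, the set of its accepting computation histories, with alternate configurations reversed, is the intersection of two context-free languages. We encode histories in binary by a fixed-length code, which preserves this property. The history on an accepted input can be computed by simulation, and it is at least as long as the final tape contents.

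\begin{proof}[Proof of Theorem~\ref{thm:cfl}]
Suppose that $G$ is an $\eps$-private probabilistic Turing machine that generates in the limit from the infinite context-free languages. Since $\{0,1\}^*$ is context-free, $G$ almost surely produces its $t$th output on any $t$ distinct inputs.

By the recursion theorem, there is a machine $M$ that knows its own description, accepts no input other than $1^n$ for $n\ge1$, and acts on $1^n$ as follows.
\begin{enumerate}
\item It simulates itself on $1^1,\dots,1^{n-1}$, and obtains the histories $c_1,\dots,c_{n-1}$. If $n=1$, it accepts.
\item It finds the least $r_n$ such that $G$, on input $c_1,\dots,c_{n-1}$, produces its $(n-1)$st output within $r_n$ steps with probability at least $1-2^{-n}$. Each candidate for $r_n$ is tested by trying all coin sequences of that length.
\item It writes more than $r_n+|c_{n-1}|$ symbols on its tape and accepts.
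\end{enumerate}
By induction, $M$ accepts every $1^n$, and the lengths $|c_n|$ strictly increase. Indeed, if $c_1,\dots,c_{n-1}$ exist and are distinct, then the search in Step 2 ends. Also $|c_n|>r_n$ for $n\ge2$.

Write $\{c_1,c_2,\dots\}=L\cap L'$, with $L$ and $L'$ context-free and necessarily infinite. Run $G$ on the stream $c_1,c_2,\dots$. By Corollary~\ref{cor:streams} for both $L$ and $L'$, almost surely
\[
z_t\in(L\cap L')\setminus S_t=\{c_{t+1},c_{t+2},\dots\}\quad\text{for all large }t.
\]
However, with probability at least $1-2^{-t-1}$ we have $|z_t|\le r_{t+1}<|c_{t+1}|$. This is a contradiction.

For the second statement, take a dyadic rational $0<p\le\delta/2$. Mark each string independently with probability $p$, tossing its coins when they are first needed, and let $W$ be the set of marked strings. Almost surely every $L_i\cap W$ is infinite. Feed only the marked inputs to the membership-query generator of \cite{KM} for the collection $\{L_i\cap W\}_i$. On an unmarked input, repeat the previous output, or output a fixed string if there is none. The marked inputs enumerate $K\cap W$, so the outputs eventually lie in $(K\cap W)\setminus S_t$. Two neighboring inputs give identical outputs unless one of the two exchanged strings is marked, which has probability at most $2p\le\delta$.
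\end{proof}

The infinite context-free languages can be listed effectively and have uniformly decidable membership. For them, the last generator is therefore a probabilistic Turing machine.

\section{Uncountable Collections}\label{sec:uncountable}

Our last result shows that non-uniform learning no longer implies private learning when the collection is uncountable. Identify the universe with $\N\times\N$, and call $\{c\}\times\N$ \emph{column} $c$. Let $\C$ consist of all nonempty unions of columns. Without privacy, one example suffices to generate, since its whole column lies in the target.

\begin{proposition}
For no $\eps$ does an $\eps$-private generator generate in the limit from $\C$.
\end{proposition}
\begin{proof}
Suppose that one does. Fix disjoint sets $R_1,R_2,\dots$ of columns with $|R_s|=2^s$. Choose $c_s\in R_s$ uniformly and independently, and let $x_s=(c_s,1)$. Let $K_n\in\C$ be the union of the columns $c_s$ with $s\ge n$. The stream $x$ differs in finitely many positions from a stream in $K_n$. Corollary~\ref{cor:streams} does not use countability, so together with \eqref{eq:group} it shows that almost surely, for every $n$, all but finitely many outputs lie in $K_n$.

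Let $\hat c_s$ be the column of the first output whose column is in $R_s$, if there is such an output. By the previous paragraph, almost surely infinitely many $\hat c_s$ are defined, and all but finitely many of these equal $c_s$.

Now condition on all $c_{s'}$ with $s'\ne s$. Write $x(c)$ for the stream with $c_s=c$, and fix $c^0\in R_s$. Privacy gives
\[
\Pr[\hat c_s=c_s]=2^{-s}\sum_{c\in R_s}P_{x(c)}(\hat c_s=c)\le e^\eps2^{-s}\sum_{c\in R_s}P_{x(c^0)}(\hat c_s=c)\le e^\eps2^{-s}.
\]
By Borel--Cantelli, $\hat c_s=c_s$ for only finitely many $s$, a contradiction.
\end{proof}

A private set generator would yield a private generator, by choosing uniformly among the $t^3$ smallest elements of its $t$th output. So set generation on this collection satisfies conditions (c) and (d) of Theorem~\ref{thm:main}, but not (a).

\begin{thebibliography}{99}

\bibitem{Angluin} D. Angluin. Inductive inference of formal languages from positive data. \emph{Information and Control}, 45(2):117--135, 1980.

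\bibitem{ABCK} M. Arenas, P. Barcel\'o, L. Cofr\'e, and A. Kozachinskiy. Language generation: Complexity barriers and implications for learning. arXiv:2511.05759, 2025.

\bibitem{BB} L. Blum and M. Blum. Toward a mathematical theory of inductive inference. \emph{Information and Control}, 28(2):125--155, 1975.

\bibitem{Cai} Z. Cai, S. Li, Y. Shen, K. Wang, and P. Zhang. Dense language generation made simple: Deterministic, randomized, and multi-order algorithms. arXiv:2608.01320, 2026.

\bibitem{CP} M. Charikar and C. Pabbaraju. Exploring facets of language generation in the limit. In \emph{COLT}, 2025. arXiv:2411.15364.

\bibitem{CPT} M. Charikar, C. Pabbaraju, and A. Tewari. A characterization of list language identification in the limit. arXiv:2511.04103, 2025.

\bibitem{DMNS} C. Dwork, F. McSherry, K. Nissim, and A. Smith. Calibrating noise to sensitivity in private data analysis. In \emph{TCC}, 2006.

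\bibitem{DNPR} C. Dwork, M. Naor, T. Pitassi, and G. Rothblum. Differential privacy under continual observation. In \emph{STOC}, 2010.

\bibitem{FJ} M. Fulk and S. Jain. Learning in the presence of inaccurate information. \emph{Theoretical Computer Science}, 161:235--261, 1996.

\bibitem{Gold} E. M. Gold. Language identification in the limit. \emph{Information and Control}, 10(5):447--474, 1967.

\bibitem{Hartmanis} J. Hartmanis. Context-free languages and Turing machine computations. In \emph{Proceedings of Symposia in Applied Mathematics}, volume 19, 1967.

\bibitem{HU} J. Hopcroft and J. Ullman. \emph{Introduction to Automata Theory, Languages, and Computation}, Chapter 8. Addison-Wesley, 1979.

\bibitem{KMV} A. Kalavasis, A. Mehrotra, and G. Velegkas. On the limits of language generation: Trade-offs between hallucination and mode collapse. In \emph{STOC}, 2025.

\bibitem{KVV} R. Karp, U. Vazirani, and V. Vazirani. An optimal algorithm for on-line bipartite matching. In \emph{STOC}, 1990.

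\bibitem{KM} J. Kleinberg and S. Mullainathan. Language generation in the limit. In \emph{NeurIPS}, 2024. arXiv:2404.06757.

\bibitem{KW1} J. Kleinberg and F. Wei. Density measures for language generation. In \emph{FOCS}, 2025.

\bibitem{KW2} J. Kleinberg and F. Wei. Language generation and identification from partial enumeration: Tight density bounds and topological characterizations. In \emph{STOC}, 2026. arXiv:2511.05295.

\bibitem{LHJG} X. Li, A. Han, J. Jiang, and J. Gao. On the price of privacy for language identification and generation. arXiv:2604.07238, 2026.

\bibitem{MVYZ} A. Mehrotra, G. Velegkas, X. Yu, and F. Zhou. Differentially private language generation and identification in the limit. In \emph{COLT}, 2026. arXiv:2604.08504.

\bibitem{contam} A. Mehrotra, G. Velegkas, X. Yu, and F. Zhou. Language generation with infinite contamination. arXiv:2511.07417, 2025.

\bibitem{RLT} V. Raman, J. Li, and A. Tewari. Generation through the lens of learning theory. In \emph{COLT}, 2025.

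\bibitem{WY} D. Wang and P. Ye. Private uniform language generation. arXiv:2611.00797, 2026.

\end{thebibliography}

\end{document}
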